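\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hE}{\widehat E}
\title[Relative isoperimetry in the cube: a short proof]
{Relative isoperimetry in the three-dimensional cube:\\
a short proof by Lawson's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof that the isoperimetric sets of the
three-dimensional unit cube are corner eighth-balls, edge
quarter-cylinders, coordinate slabs and their complements, with all
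equality cases. The theorem is due to OpenAI and to Deng, Li and Liu.
Its hard case is a surface of genus two that meets the cube in a disc
bounded by five planar arcs. Lawson's correspondence gives exact
trigonometric relations between the lengths of these arcs. Together
with the first variation and the planar isoperimetric inequality, the
relations exclude the surface. Every estimate can be checked by hand.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Among the subsets of a cube with a given volume, we look for those
with the least boundary area inside the cube. The long-expected answer
\cite{HPRR,Ros} was established in 2026 by OpenAI~\cite{OpenAI}, on the
cubic torus, and by Deng, Li and Liu~\cite{DLL}. Both proofs exclude a
competitor of genus two by a long chain of estimates that ends in
certified arithmetic. Here that chain is replaced by one exact identity
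and two elementary lemmas.

\subsection{The profile of the cube and the main theorem}
Let $Q=(0,1)^3$, and let $I(v)$ be the infimum of the relative perimeter
$\Per(E;Q)$ over sets $E\subset Q$ of volume $v$. The three models are
\[
 Q\cap\{|x|<r\},\qquad Q\cap\{x_1^2+x_2^2<r^2\},\qquad Q\cap\{x_3<r\}.
\]
At volume $v\le1/2$ their perimeters are, respectively,
\[
 p_B(v)=(9\pi/2)^{1/3}v^{2/3},\qquad p_C(v)=\sqrt{\pi v},\qquad p_S(v)=1.
\]
Put $m=\min\{p_B,p_C,p_S\}$ on $[0,1/2]$ and $m(v)=m(1-v)$ on $[1/2,1]$.
With $a=4\pi/81$ and $b=1/\pi$, the minimum is $p_B$ exactly on $[0,a]$,
$p_C$ exactly on $[a,b]$ (and at $0$), and $p_S$ exactly on $[b,1/2]$.
Since $r<1$ in each of these ranges, $I\le m$.

\begin{theorem}\label{thm:main}
One has $I=m$ on $[0,1]$. For $0<v\le1/2$ the minimizers of volume $v$
are, up to null sets and isometries of $Q$, exactly the following:
\[
\begin{array}{l|c}
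 \text{the corner eighth-ball}&0<v\le a,\\
 \text{the edge quarter-cylinder}&a\le v\le b,\\
 \text{the coordinate slab}&b\le v\le1/2.
\end{array}
\]
In particular, two types minimize at $a$ and two at $b$. The minimizers
for $v>1/2$ are the complements of those at $1-v$, and the minimizers at
$v=0,1$ are $\varnothing$ and $Q$.
\end{theorem}

This is \cite[Theorem 1.1]{DLL}. The quantitative stability results of
that paper are not treated here.

\subsection{Earlier work and the genus-two obstruction}
Hadwiger~\cite{Hadwiger} settled $v=1/2$. Volumes near $0$ and near
$1/2$ are covered by Morgan--Johnson~\cite{MJ} and
Acerbi--Fusco--Morini~\cite{AFM}. Ritor\'e--Ros~\cite{RitoreRos} and
Hauswirth--P\'erez--Romon--Ros~\cite{HPRR} developed the theory of
stable surfaces in flat three-manifolds. Milman~\cite{Milman} obtained
an explicit range for the ball and reduced the profile formula to the
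volumes $a$ and $b$.

There is little room at $b$, where a Lawson surface of genus two has
perimeter about $1.017$ (see \cite{Ros} and \cite[Section 1.2]{Milman}).
For the hexagonal lattice in $\R^2\times\{0\}$,
Heller--Heller--Traizet~\cite{HHT} found surfaces of this type that
beat all three models. To exclude genus two in the cube, \cite{OpenAI}
combines nested planar sections with a calibration, while \cite{DLL}
uses moments of the Gauss map and an auxiliary convex body.

Much of our Section~\ref{sec:reduction} is known, and is proved again
for completeness. Coordinate monotonicity is due to Ritor\'e; see
\cite[Proposition 2.3]{Ros}. The face identities, the two possible
configurations and the inequalities \eqref{eq:upper}--\eqref{eq:both}
appear in \cite[Section 2]{DLL} and \cite[Sections 3--5]{OpenAI}, with
antecedents in \cite{HPRR}. We keep the notation of \cite{DLL} for them.

\subsection{Reduction to extremal sets}
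We minimize $\Per(E;Q)^2-m(|E|)^2$ over all sets, with no volume
constraint. This is a first-order variant of the profile comparisons in
\cite{HPRR,Milman,OpenAI}. It treats all volumes and all equality cases
together. If a minimizer has genus at least two, perimeter $P$ and mean
curvature $h$, it also leads to the bound $hP\le\pi/2$, which makes the
exclusion of genus three short (Section~\ref{sec:three}).

Apart from regularity theory, unique continuation and the planar
isoperimetric inequality, we import only the solution of the
isoperimetric problem in $S^1\times\R^2$. We use no genus bound,
curvature--area estimate, concavity of the profile or slicing inequality.

\subsection{Exclusion of genus two by a holonomy identity}
In genus two the boundary of $E$ in the cube is a disc with five sides.
Let $\alpha_i$ and $\beta_i$ be $h$ times the lengths of its sides on
the faces $x_i=0$ and $x_i=1$, for $i=1,2$. Then
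\[
 \sin\beta_1=\sin\alpha_1\cos\beta_2,\qquad
 \sin\beta_2=\sin\alpha_2\cos\beta_1.
\]
The sides on $x_1=0$ and $x_2=0$ cross a unit square, so
$\alpha_i\ge h$. These relations then keep the $\beta_i$ from being
small, whereas the first variation forces them to be small when
$P\le m(|E|)$. Section~\ref{sec:two} makes this precise.

The relations express the closing of the geodesic pentagon that bounds
the conjugate minimal disc in $S^3$. The correspondence is
Lawson's~\cite{Lawson}, and its first-order form and the trigonometry of
such polygons are standard in the constructions of
Karcher~\cite{Karcher} and Gro\ss e-Brauckmann~\cite{GB}. We claim no
novelty for the relations, although we prove them directly. What appears
to be new is their use to bound the perimeter from below.

\section{Variational reduction and face identities}\label{sec:reduction}

\subsection{Classical facts, reflection and extremal sets}
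Let $T=\R^3/(2\Z)^3$. We use two published results.

\begin{enumerate}
\item[(A)] \emph{Regularity and stability}
\cite[Theorem 3]{HPRR}, \cite{Morgan,BCE}.
A subset of $T$ with volume in $(0,8)$ and least perimeter for that
volume agrees almost everywhere with an open set bounded by a smooth
closed embedded surface $\Sigma$. If $\nu$ is the outward normal and
$B=d\nu$, then $h=\tr B$ is constant on $\Sigma$, and
\[
 \mathcal S(f):=\int_\Sigma\bigl(|\nabla f|^2-|B|^2f^2\bigr)\ge0
 \qquad\text{for }f\in H^1(\Sigma)\text{ with }\int_\Sigma f=0.
\]
\item[(B)] \emph{The singly periodic problem} \cite{PR}.
In $(\R/2\Z)\times\R^2$, sets of least perimeter exist for every
volume. Up to null sets, each is a round ball or the product of
$\R/2\Z$ with a round disc.
\end{enumerate}

For $E\subset Q$ let $\hE\subset T$ be its extension by the three
reflections $x_i\mapsto-x_i$. It has volume $8|E|$ and perimeter
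$8\Per(E;Q)$.

\begin{lemma}\label{lem:reflection}
If $\Per(E;Q)=I(|E|)$, then $\hE$ has least perimeter for its volume in $T$.
\end{lemma}
\begin{proof}
Let $F\subset T$ have volume $8|E|$. By continuity, after a translation
the half-torus $\{0<x_1<1\}$ contains half of this volume. One of the
two open half-tori carries at most half of the perimeter of $F$.
Reflecting that half preserves the volume and does not increase the
perimeter. Repeating this in $x_2$ and $x_3$ produces a set
$\widehat{E'}$ with $|E'|=|E|$. Hence
$\Per(F)\ge8\Per(E';Q)\ge8\Per(E;Q)$.
\end{proof}

By BV compactness and lower semicontinuity, the functional
\[
 D(E)=\Per(E;Q)^2-m(|E|)^2
\]
attains its minimum over the subsets of $Q$. It is invariant under
complementation, and $D(\varnothing)=0$. Call $E$ \emph{extremal} if it
minimizes $D$ and $0<|E|\le1/2$.

For the rest of Sections~\ref{sec:reduction}--\ref{sec:two}, $E$ is
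extremal. It then has least perimeter for its volume, so (A) applies to
$\hE$. We take $\hE$ open and write
\[
 \Sigma=\partial\hE,\qquad\Gamma=\Sigma\cap\overline Q,\qquad
 v=|E|,\qquad P=\Per(E;Q),\qquad k=hP.
\]
By symmetry, $\nu_i=0$ on $\Sigma\cap\{x_i=0\text{ or }1\}$. Thus
$\Sigma$ contains no vertex of the cube, and $\Gamma$ is a compact
surface with corners. Its outer conormal is $-e_i$ on the face $x_i=0$
and $e_i$ on the face $x_i=1$.

\begin{lemma}\label{lem:slope}
One has $P\le m(v)$; in particular, $P\le1$ and $P^2\le\pi v$.
Moreover $k\ge0$, and either $k\le\pi/2$ or $P\le2\pi/9$.
\end{lemma}
\begin{proof}
The first claim is $D(E)\le D(\varnothing)$. The surfaces parallel to
$\Sigma$ give a variation of $E$ whose volume and perimeter have
derivatives $P$ and $hP$. Since $E$ minimizes $D$, the one-sided
derivatives of $m^2$ satisfy
\[
 (m^2)'_+(v)\le2k\le(m^2)'_-(v).
\]
The left side is nonnegative. The right side is at most $\pi$ if $v>a$.
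If $v\le a$, then $P\le m(a)=2\pi/9$.
\end{proof}

\subsection{Monotonicity, active directions and integral identities}

\begin{lemma}\label{lem:monotone}
If $B\equiv0$, then $E$ is a coordinate slab. Otherwise, after an
isometry of the cube, $\nu_1,\nu_2,\nu_3\ge0$ on $\Gamma$.
\end{lemma}
\begin{proof}
If $B\equiv0$, then $\Sigma$ lifts to a family of disjoint, hence
parallel, planes. Their normal line is preserved by the three
reflections, so it is a coordinate axis. Therefore $\Gamma$ is a union
of parallel unit squares, and $P\le1$ allows only one.

Suppose $B\not\equiv0$. Then $\Sigma$ is connected. Indeed, otherwise a
nowhere zero, locally constant $f$ of mean zero would have
$\mathcal S(f)<0$. Fix $i$ and put $\Sigma^+=\Sigma\cap\{0<x_i<1\}$.
The function $\nu_i$ satisfies $(\Delta+|B|^2)\nu_i=0$ and vanishes on
$\partial\Sigma^+$. If it takes both signs on $\Sigma^+$, choose $s>0$
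so that the Lipschitz function
\[
 f=(\nu_i^+-s\nu_i^-)\mathbf1_{\Sigma^+}
\]
has mean zero. Testing the equation with
$\nu_i^\pm\mathbf1_{\Sigma^+}$ gives $\mathcal S(f)=0$. So $f$ minimizes
$\mathcal S$ among functions of mean zero, and $(\Delta+|B|^2)f$ is
constant. The constant is zero, because $f$ vanishes on the mirror
image of $\Sigma^+$. Unique continuation \cite{Aronszajn} now gives
$f\equiv0$, which is absurd. Thus $\nu_i$ has one sign on $\Sigma^+$,
and we replace $x_i$ by $1-x_i$ if necessary.
\end{proof}

Until the end of Section~\ref{sec:two}, we assume that $B\not\equiv0$
and that all $\nu_i\ge0$ on $\Gamma$. Then $\partial_i\mathbf1_E\le0$
in $Q$. By evenness, the average of $\mathbf1_{\hE}$ over a small
coordinate cube centred at $x$ is nonincreasing in each coordinate of
$x\in\overline Q$. These averages tend to $1$ on $\hE$, to $1/2$ on
$\Sigma$ and to $0$ elsewhere. Hence both $\hE$ and its closure meet
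$\overline Q$ in sets that are closed under decreasing a coordinate.
In particular, $0\in\hE$.

Call the direction $i$ \emph{active} if $e_i\in\hE$. If $i$ is inactive,
the closure of $\hE$ misses the face $x_i=1$. The number of active
directions is the genus of $\Sigma$, but we use this only as terminology.

For $c\in\{0,1\}$, let $A_{i,c}$ be the area of the part of the face
$x_i=c$ that lies in $\hE$, and let $L_{i,c}$ be the length of $\Gamma$
on that face. Set
\[
 N_i=\int_\Gamma\nu_i,\qquad M_i=\int_\Gamma\nu_i^2,
 \qquad\text{so that}\qquad M_1+M_2+M_3=P,\quad N_i^2\le PM_i.
\]

\begin{lemma}\label{lem:flux}
For each $i$,
\begin{gather}
 A_{i,0}-A_{i,1}=N_i,\qquad L_{i,0}-L_{i,1}=hN_i,\label{eq:difference}\\
 L_{i,0}-hA_{i,0}=L_{i,1}-hA_{i,1}=P-M_i-hv.\label{eq:flux}
\end{gather}
\end{lemma}
\begin{proof}
For an affine function $\psi$, apply the divergence theorem to
$\psi(x_i)e_i$, first in $E$ and then on $\Gamma$:
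\begin{align*}
 \psi'v&=\int_\Gamma\psi(x_i)\nu_i+\psi(1)A_{i,1}-\psi(0)A_{i,0},\\
 \psi'(P-M_i)&=h\int_\Gamma\psi(x_i)\nu_i+\psi(1)L_{i,1}-\psi(0)L_{i,0}.
\end{align*}
Take $\psi=1$ and $\psi(s)=s$.
\end{proof}

\begin{lemma}\label{lem:faces}
The only vertices of the cube in $\hE$ are $0$ and the $e_i$ with $i$
active. For any $i$, the numbers $\ell=L_{i,1}/P$ and $u=\sqrt{M_i/P}$
satisfy
\begin{equation}\label{eq:upper}
 0\le\ell\le1,\qquad u^2\le1-\ell-\frac k\pi(1-\ell^2).
\end{equation}
If both directions other than $i$ are active, then
$\pi(1-A_{i,0})\le L_{i,0}^2$ and
\begin{equation}\label{eq:both}
 \pi\le P^2\ell^2+(P\ell+ku)^2+\pi Pu.
\end{equation}
\end{lemma}
\begin{proof}
Suppose, for instance, that $e_1+e_2\in\hE$. Then the whole face $x_3=0$
lies in $\hE$, so $A_{3,0}=1$ and $L_{3,0}=0$. Equation \eqref{eq:flux}
becomes $M_1+M_2+h(1-v)=0$. As $h\ge0$, this forces $\nu_1=\nu_2=0$,
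contrary to $B\not\equiv0$. This proves the first claim.

It follows that the closure of $\hE$ misses the three edges through
$(1,1,1)$. Two of them bound the face $x_i=1$. Reflecting the occupied
part of this face in its other two edges gives a planar set of area
$4A_{i,1}$ and perimeter $4L_{i,1}$. Planar isoperimetry yields
$\pi A_{i,1}\le L_{i,1}^2=P^2\ell^2$. By \eqref{eq:flux},
\[
 u^2=1-\ell-\frac hP(v-A_{i,1}).
\]
Monotonicity gives $A_{i,1}\le v$, hence $\ell\le1$. Inserting
$v\ge P^2/\pi$ and $A_{i,1}\le P^2\ell^2/\pi$ proves \eqref{eq:upper}.

If the other two directions are active, the two edges of the face
$x_i=0$ through $0$ lie in $\hE$. The same reflection argument, applied
to the unoccupied part of that face, gives $\pi(1-A_{i,0})\le L_{i,0}^2$.
Finally, \eqref{eq:difference} and $N_i\le Pu$ give
\[
 1=A_{i,1}+(1-A_{i,0})+N_i,\qquad L_{i,0}\le P\ell+ku,
\]
and \eqref{eq:both} follows.
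\end{proof}

\section{A curvature bound and the exclusion of genus three}\label{sec:three}

In this section $\ell,u$ are as in Lemma~\ref{lem:faces}, and we write
$t=1-\ell$, $z=ku$ and $\lambda=2\pi/\sqrt{27}=1.209\ldots$. We use
the elementary maxima
\begin{equation}\label{eq:cubic}
 s^2\Bigl(1-\frac s\pi\Bigr)\le\lambda^2,\qquad
 \pi\Bigl(s-\frac{s^3}r\Bigr)\le\lambda\sqrt r\qquad(s\ge0,\ r>0).
\end{equation}

\begin{lemma}\label{lem:k}
If at least two directions are active, then $k\le\pi/2$.
\end{lemma}
\begin{proof}
Suppose $k>\pi/2$, so that $P\le2\pi/9$ by Lemma~\ref{lem:slope}.
Choose $i$ for which \eqref{eq:both} holds. Since $2k\ell\ge\pi\ell$,
\eqref{eq:upper} gives
\[
 u^2\le t\Bigl(1-\frac k\pi(1+\ell)\Bigr)\le t^2\Bigl(1-\frac k\pi\Bigr).
\]
Thus $u\le t/\sqrt2$ and $z\le\lambda t$. As $\ell+t=1$, we obtain
$P\ell+z\le\lambda$ and $P^2\ell^2+\pi Pu\le\pi P/\sqrt2$. Then
\eqref{eq:both} gives $\pi\le\pi^2(4/27+\sqrt2/9)<0.31\pi^2$, which is
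false.
\end{proof}

\begin{proposition}\label{prop:three}
The three directions cannot all be active.
\end{proposition}
\begin{proof}
Suppose they are, and choose $i$ with $M_i\le P/3$, that is,
$u\le1/\sqrt3$. By \eqref{eq:both} and $P\le1$,
\[
 F:=\ell^2+(\ell+z)^2+\pi u\ge\pi.
\]
If $t=0$, then $u=0$ and $F=2$. So $t>0$, and multiplying
\eqref{eq:upper} by $\pi u/t$ gives
\begin{equation}\label{eq:z}
 (1+\ell)z\le\pi(u-u^3/t)\le\lambda\sqrt t.
\end{equation}

Suppose first that $\ell\le1/3$. Lemma~\ref{lem:k} gives
$z\le\pi/(2\sqrt3)=3\lambda/4$, and \eqref{eq:z} gives
$z\le\lambda(1-\ell/2)/(1+\ell)$. The second bound is convex in $\ell$.
It equals $3\lambda/4$ at $\ell=1/5$ and $5\lambda/8$ at $\ell=1/3$.
Using the first bound on $[0,1/5]$ and convexity on $[1/5,1/3]$, we get
\[
 \ell^2+(\ell+z)^2\le\max\Bigl\{
 \tfrac1{25}+\bigl(\tfrac15+\tfrac34\lambda\bigr)^2,\
 \tfrac19+\bigl(\tfrac13+\tfrac58\lambda\bigr)^2\Bigr\}<1.3.
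\]
Hence $F<1.3+\pi/\sqrt3<\pi$.

Suppose now that $\ell\ge1/3$. By \eqref{eq:z},
$z\le\frac34\lambda\sqrt t\le\frac{10}{11}(\frac14+t)$, so
$2\ell+z\le\frac87(1+\ell)$. Using \eqref{eq:z} again, and then
\eqref{eq:cubic} with $r=15t/8$,
\[
 F=2\ell^2+z(2\ell+z)+\pi u
 \le2\ell^2+\frac{15\pi}7\Bigl(u-\frac{8u^3}{15t}\Bigr)
 \le2\ell^2+3.55\sqrt{1-\ell}.
\]
The right side decreases in $\ell$, because
$4\ell\sqrt{1-\ell}\le8/\sqrt{27}<3.55/2$. At $\ell=1/3$ it is less
than $3.13$. Again $F<\pi$, a contradiction.
\end{proof}

\section{Genus-two exclusion by spherical trigonometry}\label{sec:two}

\begin{proposition}\label{prop:two}
There cannot be exactly two active directions.
\end{proposition}

Assume throughout this section that directions $1,2$ are active and
that $3$ is not. Then $A_{3,1}=L_{3,1}=0$, and \eqref{eq:flux} gives
\begin{equation}\label{eq:horizontal}
 M_1+M_2=hv.
\end{equation}
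Since $B\not\equiv0$, it follows that $h>0$. So $0<k\le\pi/2$ by
Lemma~\ref{lem:k}. For $i=1,2$ put
\[
 \alpha_i=hL_{i,0},\qquad\beta_i=hL_{i,1}.
\]

\subsection{The boundary pentagon and its holonomy}

\begin{lemma}\label{lem:disc}
The surface $\Gamma$ is a disc. Its boundary consists of five arcs,
which lie, in cyclic order, on the faces
\begin{equation}\label{eq:order}
 x_3=0,\qquad x_2=1,\qquad x_1=0,\qquad x_2=0,\qquad x_1=1.
\end{equation}
Moreover $L_{1,0},L_{2,0}\ge1$.
\end{lemma}
\begin{proof}
At a point of $\Gamma$ on an edge parallel to $e_i$, we have $\nu=e_i$.
An edge therefore meets $\Gamma$ once if exactly one of its endpoints
lies in $\hE$, and not at all otherwise. By Lemma~\ref{lem:faces}, the
edges that meet $\Gamma$ are $[0,e_3]$ and the four edges
$[e_i,e_i+e_j]$ with $i\in\{1,2\}$, $j\ne i$. Each face in
\eqref{eq:order} contains two of them, and the face $x_3=1$ contains
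none.

On a face with coordinates $x_j,x_l$, the curve cut out by $\Gamma$ has
a unit normal with nonnegative components. Hence $x_j-x_l$ is strictly
monotone along it, and it has no closed component. So each face in
\eqref{eq:order} carries exactly one arc, and the arcs join in the
stated order to form a Jordan curve. The arc on $x_1=0$ runs from
$x_2=0$ to $x_2=1$, so $L_{1,0}\ge1$. Likewise $L_{2,0}\ge1$.

Finally, $\nu\cdot(1,1,1)>0$ on $\Gamma$. A segment in $\overline Q$
with direction $(1,1,1)$ can thus meet $\Gamma$ only by leaving $\hE$
transversally, and so meets it at most once. Projection along $(1,1,1)$
embeds $\Gamma$ in a plane. A compact planar surface bounded by one
Jordan curve is a disc.
\end{proof}

\begin{lemma}\label{lem:holonomy}
The side lengths satisfy
\begin{equation}\label{eq:holonomy}
\begin{gathered}
 \sin\beta_1=\sin\alpha_1\cos\beta_2,\qquad
 \sin\beta_2=\sin\alpha_2\cos\beta_1,\\
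 \cos\alpha_1\cos\beta_2=\cos\alpha_2\cos\beta_1.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Consider the $\R^3$-valued one-form $\omega(\tau)=h\,\nu\times\tau$ on
$\Gamma$. At a given point, let $\tau_1,\tau_2$ be orthonormal principal
directions with $\tau_1\times\tau_2=\nu$. Then $\omega(\tau_1)=h\tau_2$
and $\omega(\tau_2)=-h\tau_1$. Since $h=\tr B$ is constant,
\[
 d\omega(\tau_1,\tau_2)=h(B\tau_1\times\tau_2-B\tau_2\times\tau_1)
 =h^2\nu=\omega(\tau_1)\times\omega(\tau_2).
\]
By the Jacobi identity, this is the integrability condition for the
linear system $dY=\omega\times Y$. As $\Gamma$ is a disc, there is a
solution $Y:\Gamma\to\R^3$ equal to $e_3$ at one point of the arc on
$x_3=0$.

Traverse $\partial\Gamma$ in the order \eqref{eq:order}, with unit
tangent $\tau$. For a fixed sign $\sigma$, the vector
$\sigma\,\nu\times\tau$ is the inner conormal. Thus $\omega(\tau)$
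equals $\sigma he_i$ on the face $x_i=0$ and $-\sigma he_i$ on the face
$x_i=1$. Along each arc, therefore, $Y$ rotates about a coordinate axis
at the constant rate $h$. In particular, $Y=e_3$ along the whole arc on
$x_3=0$.

Let $R_i(s)$ denote the rotation through the angle $s$ about $e_i$.
Following the other four arcs, we find
\[
 R_1(-\sigma\beta_1)R_2(\sigma\alpha_2)
 R_1(\sigma\alpha_1)R_2(-\sigma\beta_2)e_3=e_3.
\]
Equivalently,
$R_1(\sigma\alpha_1)R_2(-\sigma\beta_2)e_3
=R_2(-\sigma\alpha_2)R_1(\sigma\beta_1)e_3$, which reads
\[
 \begin{pmatrix}-\sigma\sin\beta_2\\-\sigma\sin\alpha_1\cos\beta_2\\
 \cos\alpha_1\cos\beta_2\end{pmatrix}
 =\begin{pmatrix}-\sigma\sin\alpha_2\cos\beta_1\\-\sigma\sin\beta_1\\
 \cos\alpha_2\cos\beta_1\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Two inequalities for right spherical triangles}
For $0\le x<\pi/2$ and $0\le y\le\pi/2$, let
\[
 \rho_x(y)=\arccos(\cos x\cos y).
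\]
This is the hypotenuse of the right spherical triangle with legs $x,y$.
The first lemma is the usual comparison with a Euclidean triangle.

\begin{lemma}\label{lem:hypotenuse}
The function $\rho_x^2$ is convex, and $\rho_x(y)^2\le x^2+y^2$.
The inequality is strict if $x,y>0$.
\end{lemma}
\begin{proof}
For $x=0$ we have $\rho_x(y)=y$. For $x>0$, differentiating
$\cos\rho=\cos x\cos y$ gives $|\rho'|<1$ and
$\rho''=(1-\rho'^2)\cot\rho$. Hence
\[
 (\rho^2/2)''=\rho'^2+(1-\rho'^2)\rho\cot\rho\in[0,1).
\]
Integrate twice, using $\rho(0)=x$ and $\rho'(0)=0$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $0<k\le\pi/2$, $\eps=\pi/2-k$ and $\theta=\arctan(\sin k)$. Then
$\rho_\eps(\theta)=\pi/2-\theta$ and
\[
 2(\pi/2-\theta)^2<k^2+2\eps^2.
\]
\end{lemma}
\begin{proof}
The first claim is the identity $\sin\theta=\sin k\cos\theta$. Put
$\delta=k-\theta>0$ and $S=\pi-k-\theta$, so that
$\delta S=(\pi/2-\theta)^2-\eps^2$. Suppose, for a contradiction, that
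$\delta S\ge k^2/2$. Lemma~\ref{lem:hypotenuse} gives
$\delta S\le\theta^2$, so $\theta\ge k/\sqrt2$ and $\delta\le k/3$.

Let $G(s)=\log(s/\sin s)$. By the product formula for the sine,
$G(s)/s^2$ increases on $(0,\pi)$ from the limit $1/6$. In particular
$G(\delta)\le\frac49G(k/2)$. Since
\[
 \sin\delta=\sin k\cos\theta-\cos k\sin\theta=2\sin\theta\sin^2(k/2),
\]
we obtain
\[
 \log\frac{k^2\theta}{2\delta}=G(\theta)+2G(k/2)-G(\delta)
 \ge\frac{\theta^2}6+\frac{7k^2}{108}\ge\frac{\theta k}5.
\]
The last step is the inequality of arithmetic and geometric means.
Therefore $\theta S\ge k^2\theta/(2\delta)\ge1+\theta k/5$.

On the other hand, with $X=2\theta+3k$,
\[
 \theta S\le\theta S+\frac35\Bigl(\delta S-\frac{k^2}2\Bigr)
 =\frac{\pi X}5-\frac{X^2}{10}+\frac{\theta k}5
 \le\frac{\pi^2}{10}+\frac{\theta k}5.
\]
This is a contradiction, because $\pi^2<10$.
\end{proof}

\subsection{Completion of the exclusion}

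\begin{proof}[Proof of Proposition~\ref{prop:two}]
We first bound $h$. For $i=3$ we have $\ell=0$, so \eqref{eq:difference},
\eqref{eq:upper} and $k\le\pi/2$ give
\[
 hN_3=L_{3,0}\le k\sqrt{1-k/\pi}\le\pi/\sqrt8.
\]
By Lemma~\ref{lem:faces}, $N_3=A_{3,0}\ge1-\pi/8>3/5$. Hence $h<2$.

Set $\eps=\pi/2-k$ and $\eta_i=\pi/2-\beta_i$ for $i=1,2$. In
\eqref{eq:upper} we have $k\ell=\beta_i$ and $ku^2=hM_i$. Multiplying
by $\pi k$ therefore gives
\[
 0<\beta_i\le k,\qquad\pi hM_i\le\eta_i^2-\eps^2.
\]
Add these inequalities, and use \eqref{eq:horizontal} and
$\pi h^2v\ge k^2$:
\begin{equation}\label{eq:sum}
 \eta_1^2+\eta_2^2\ge k^2+2\eps^2.
\end{equation}
Also, by \eqref{eq:difference}, $N_i^2\le PM_i$ and $h^2k\le2\pi$,
\begin{equation}\label{eq:gap}
 (\alpha_i-\beta_i)^2=h^4N_i^2\le h^2k\cdot hM_i\le2(\eta_i^2-\eps^2).
\end{equation}
In particular $\alpha_i\le\beta_i+\sqrt2\,\eta_i<\pi$.
Lemma~\ref{lem:disc} gives $\alpha_i\ge h\ge k$.

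Label the coordinates so that $\beta_2\le\beta_1$. By
\eqref{eq:holonomy}, $0<\sin\beta_2\le\cos\beta_1\le\cos\beta_2$.
Thus $\beta_1<\pi/2$ and $\beta_2\le\pi/4$.

\smallskip
\emph{Case 1: $\alpha_1<\pi/2$.}
The third identity in \eqref{eq:holonomy} gives $\alpha_2<\pi/2$. As
$\alpha_2\ge k$, we have $\eps>0$, and the second identity gives
\[
 \sin\beta_1\ge\sin\beta_2\ge\sin k\cos\beta_1.
\]
It follows that $\eta_2\le\rho_\eps(\beta_1)$ and
$\theta\le\beta_1\le k$, with $\theta=\arctan(\sin k)$. The function
\[
 g(y)=(\pi/2-y)^2+\rho_\eps(y)^2
\]
is convex by Lemma~\ref{lem:hypotenuse}. The same lemma gives
$g(k)<k^2+2\eps^2$, and Lemma~\ref{lem:symmetric} gives
$g(\theta)<k^2+2\eps^2$. Hence
$\eta_1^2+\eta_2^2\le g(\beta_1)<k^2+2\eps^2$, contrary to
\eqref{eq:sum}.

\smallskip
\emph{Case 2: $\alpha_1\ge\pi/2$.}
Put $s=\alpha_1-\pi/2\in[0,\pi/2)$. The first identity in
\eqref{eq:holonomy} says that $\eta_1=\rho_s(\beta_2)$. Hence
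$\eta_1>s$ and $\eta_1^2\le s^2+\beta_2^2$. Since
$\alpha_1-\beta_1=s+\eta_1>2s$, inequality \eqref{eq:gap} gives
$2s^2<s^2+\beta_2^2-\eps^2$, that is,
\[
 s^2+\eps^2<\beta_2^2.
\]
In particular $\beta_2>\eps$. Now \eqref{eq:sum} and $k+\eps=\pi/2$ give
\[
 s^2\ge k^2+2\eps^2-\eta_2^2-\beta_2^2
 =\eps^2+2(k-\beta_2)(\beta_2-\eps)\ge\eps^2+2(\beta_2-\eps)^2,
\]
where the last step uses $\beta_2\le\pi/4$. Therefore
$\beta_2^2>2\eps^2+2(\beta_2-\eps)^2\ge\beta_2^2$, which is absurd.
\end{proof}

\section{The profile and the equality cases}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every extremal set $E$ is congruent to one of the three
models and has $P=m(v)$. If $B\equiv0$, then $E$ is a slab by
Lemma~\ref{lem:monotone}, and $1=P\le m(v)\le1$.

Otherwise, Propositions~\ref{prop:three} and~\ref{prop:two} leave at
most one active direction. We may assume that $2$ and $3$ are inactive.
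The closure of $\hE$ then misses $\{x_2=1\}\cup\{x_3=1\}$, so $\hE$
lifts to a bounded subset of $(\R/2\Z)\times\R^2$ with volume $8v$ and
perimeter $8P$. In that space a ball of volume $8v$ has perimeter
$8p_B(v)$, and a tube of that volume has perimeter $8p_C(v)$. By (B)
and Lemma~\ref{lem:slope},
\[
 P\ge\min\{p_B(v),p_C(v)\}\ge m(v)\ge P.
\]
Equality holds throughout. So the lift has least perimeter for its
volume, and is a ball or a tube by (B). It is invariant under the three
reflections, so its centre is a vertex of the cube or its axis contains
an edge. This proves the claim.

If the minimum of $D$ were negative, a minimizer or its complement would
be extremal, contrary to the claim. Hence $\min D=0$. This means that
$I\ge m$, and so $I=m$.

Consequently every minimizer of volume $v\in(0,1/2]$ has $D=0$ and is
extremal. By the claim it is a model of perimeter $m(v)$. Conversely,
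each such model is a minimizer. These are exactly the sets listed in
the theorem, including both types at $a$ and at $b$. Complementation
gives the case $v>1/2$, and the cases $v=0,1$ are trivial.
\end{proof}

\end{document}
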